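\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\pt}[1]{^{\{#1\}}}
\newcommand{\ptT}[1]{^{\{#1\}\,T}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}

\title{A closed-form solution of the coupling conditions\\ for generalized additive Runge-Kutta methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The order theorem of Sandu and G\"unther requires a generalized additive Runge-Kutta (GARK) scheme of order $p$ to have base methods of order $p$ and to satisfy exponentially many coupling conditions. This work shows that the first requirement makes the second one solvable. Any $N$ Runge-Kutta methods of order $p$ can be coupled to order $p$ by a closed formula, without additional stages. Variants of the formula have the least possible rank, or preserve A-stability, or preserve algebraic stability and stiff accuracy. These couplings are implicit. We prove that couplings which keep the scheme explicit or implicit-explicit exist for all base methods if and only if $p\le4$. If the explicit method may be chosen freely, every diagonally implicit method extends to an implicit-explicit scheme of the same order.
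\end{abstract}

\section{Introduction}

Models that combine several physical processes lead to additively partitioned problems
\begin{equation}\label{eq:ode}
y'=\sum_{m=1}^N f\pt{m}(y),\qquad y(0)=y_0\in\R^d,
\end{equation}
where each term may call for a different Runge-Kutta method. A GARK scheme, as introduced by Sandu and G\"unther \cite{SG}, consists of $N$ such \emph{base methods} and of matrices that couple them. The order theorem of \cite{SG} assigns one equation to each rooted tree with vertices of $N$ colors. The trees with a single color say that each base method has order $p$. The other trees give the \emph{coupling conditions}. These are nonlinear, and their number grows exponentially with $p$, while the number of coupling coefficients is fixed by the base methods. The theorem does not say whether they can be solved.

Coupling conditions have usually been solved for one scheme at a time. Kennedy and Carpenter \cite{KC} obtained additive methods up to order five. In the GARK framework, multirate schemes \cite{GS,SRS} and implicit-implicit schemes \cite{GP} have been constructed up to order four. Arbitrary orders are known for base methods with special structure, such as the Lobatto families of Jay \cite{Jay}, the Lobatto and Gauss pairs of Zanna \cite{Zanna}, and extrapolation methods \cite{CS}. We are not aware of an earlier result of arbitrary order for arbitrary base methods.

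This work proves that the conditions on the base methods are the only obstruction: for every $N$ and $p$, all coupling conditions can be solved at once, in closed form (Theorem~\ref{thm:main}). No assumption is made on the stage numbers, stage orders, abscissae, or signs of the weights. One would also like the coupling to introduce no new implicitness. We show that this stronger statement holds up to order four and fails at every higher order.

The rest of the paper has four parts. Section~\ref{sec:order} solves the coupling conditions. Explicit and implicit-explicit (IMEX) schemes are treated in Section~\ref{sec:imex}. Section~\ref{sec:stab} studies linear and nonlinear stability, and Section~\ref{sec:concl} lists open questions.

\section{Coupling Runge-Kutta methods of arbitrary order}\label{sec:order}

\subsection{GARK schemes and their order conditions}

One GARK step for \eqref{eq:ode} is
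\begin{align*}
Y_i\pt{q}&=y_0+h\sum_{m=1}^N\sum_{j=1}^{s\pt{m}}a_{i,j}\pt{q,m}f\pt{m}\bigl(Y_j\pt{m}\bigr),&
y_1&=y_0+h\sum_{m=1}^N\sum_{j=1}^{s\pt{m}}b_j\pt{m}f\pt{m}\bigl(Y_j\pt{m}\bigr).
\end{align*}
Base method $q$ is $(\A\pt{q,q},\bb\pt{q})$, with abscissae $\cc\pt{q}=\A\pt{q,q}\one$. The matrices $\A\pt{q,m}$ with $q\ne m$ form the \emph{coupling}. The scheme is \emph{internally consistent} if $\A\pt{q,m}\one=\cc\pt{q}$ for all $q,m$. It is \emph{stiffly accurate} if the last row of $\A\pt{N,m}$ is $\bb\ptT{m}$ for all $m$. Products and polynomial functions of vectors are taken componentwise. ``Order $p$'' means order at least $p$ on all smooth problems, in every dimension.

An N-tree $u$ is a rooted tree with vertices colored by $1,\dots,N$ \cite{AMS}. Its number of vertices is $\rho(u)$ and its density is $\gamma(u)$. Suppose that the root has color $q$ and carries subtrees $u_1,\dots,u_r$ with root colors $m_1,\dots,m_r$. Define
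\begin{equation}\label{eq:weights}
\Phi(u)=\prod_{k=1}^r\Bigl(\A\pt{q,m_k}\Phi(u_k)\Bigr),\qquad \dd(u)=\bb\ptT{q}\Phi(u),
\end{equation}
where an empty product is $\one$. The continuous counterpart of this recursion is
\begin{equation}\label{eq:exact}
\varphi_u(t)=\prod_{k=1}^r\int_0^t\varphi_{u_k}(\tau)\,d\tau,\qquad \frac1{\gamma(u)}=\int_0^1\varphi_u(t)\,dt .
\end{equation}
Here $\varphi_u$ is a monomial of degree $\rho(u)-1$.

\begin{theorem}[GARK order conditions \cite{SG}]\label{thm:SG}
A GARK scheme has order $p$ if and only if $\dd(u)=1/\gamma(u)$ for all N-trees with $\rho(u)\le p$.
\end{theorem}

\subsection{Construction of the coupling}

The base methods will communicate through polynomials. We use two ways of representing a polynomial on the stages of a method.

\begin{definition}[Liftings]
For a Runge-Kutta method $(\A,\bb)$ with $s$ stages, define linear maps $U,V$ from polynomials to $\R^s$ by one of the rules
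\begin{align*}
U\pi&=\pi(\cc),& V\pi&=\bb\,\pi(\cc) &&\text{(nodal lifting)},\\
Ut^k&=k!\,\A^k\one,& V(1-t)^k&=k!\,(\A^T)^k\bb &&\text{(Krylov lifting)}.
\end{align*}
The maps of base method $q$ are denoted by $U\pt{q}$ and $V\pt{q}$.
\end{definition}

Both liftings act on trees by adding vertices. For $\deg\pi\le k$ the following holds.
\begin{itemize}
\item[(L1)] In \eqref{eq:weights}, multiply the vector at one vertex of color $q$ by $U\pt{q}\pi$. The resulting number is a linear combination of weights $\dd(u')$, where $u'$ arises by attaching at most $k$ vertices of color $q$ at that vertex. The same combination of the numbers $1/\gamma(u')$ is the result of inserting the factor $\pi$ at that vertex in \eqref{eq:exact}.
\item[(L2)] If the root of $u$ has color $m$, then $(V\pt{m}\pi)^T\Phi(u)$ is a linear combination of weights $\dd(u')$, where $u'$ arises by attaching at most $k$ vertices of color $m$ at the root. The same combination of the numbers $1/\gamma(u')$ equals $\int_0^1\pi\varphi_u$.
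\end{itemize}
For the nodal lifting the new vertices are leaves. For the Krylov lifting they form a path, whose far end becomes the new root in (L2). The statements then follow by linearity, since the $k$-fold integral of $1$ is $t^k/k!$ and the $(k+1)$-fold integral of $\varphi_u$ at $t=1$ is $\int_0^1(1-t)^k\varphi_u/k!$.

Throughout the paper
\[
n=\lfloor p/2\rfloor .
\]
Let $L_k$ be the Legendre polynomials on $[0,1]$, with $L_k(1)=1$. For a real parameter $\delta$ put
\begin{equation}\label{eq:kernel}
K_\delta(t,\tau)=\frac12+\frac12\sum_{k=0}^{n-1}\bigl(L_{k+1}(t)L_k(\tau)-L_k(t)L_{k+1}(\tau)\bigr)+\frac\delta2L_n(t)L_n(\tau).
\end{equation}
This kernel is classical. It corresponds to the tridiagonal matrix of the W-transformation \cite[\S IV.5]{HW}, and kernels of this kind are sampled at quadrature nodes in the theory of continuous-stage methods \cite{BIT,TS}. It satisfies
\begin{equation}\label{eq:skew}
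K_\delta(t,\tau)+K_{-\delta}(\tau,t)=1
\end{equation}
and, for every polynomial $\pi$ of degree less than $n$,
\begin{equation}\label{eq:reproduce}
\int_0^1K_\delta(t,\tau)\pi(\tau)\,d\tau=\int_0^t\pi,\qquad
\int_0^1\pi(t)K_\delta(t,\tau)\,dt=\int_\tau^1\pi .
\end{equation}
The first identity follows from orthogonality, $\int_0^1L_k^2=1/(2k+1)$, $\int_0^tL_0=(L_0+L_1)/2$, and $\int_0^tL_k=(L_{k+1}-L_{k-1})/(4k+2)$ for $k\ge1$. The second follows from the first and \eqref{eq:skew}.

\begin{definition}[Legendre couplings]
Choose a lifting for each base method and a number $\delta=\delta\pt{q,m}$ for each pair $q\ne m$. Write $K_\delta(t,\tau)=\sum_{k,l=0}^n\kappa_{k,l}\,t^k\tau^l$ and set
\begin{equation}\label{eq:coupling}
\A\pt{q,m}=\sum_{k,l=0}^n\kappa_{k,l}\,\bigl(U\pt{q}t^k\bigr)\bigl(V\pt{m}t^l\bigr)^T .
\end{equation}
With nodal liftings this reads
\begin{equation}\label{eq:nodal}
a_{i,j}\pt{q,m}=b_j\pt{m}\,K_\delta\bigl(c_i\pt{q},c_j\pt{m}\bigr).
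\end{equation}
\end{definition}

\subsection{Order of the coupled scheme}

\begin{theorem}[Solution of the coupling conditions]\label{thm:main}
Let $N,p\ge1$. Any given $N$ Runge-Kutta methods are the base methods of some GARK scheme of order $p$ if and only if each of them has order $p$. In that case every Legendre coupling \eqref{eq:coupling} gives order $p$, and it is internally consistent if $p\ge2$.
\end{theorem}

The proof shortens trees from both ends, as in Butcher's theorem on simplifying assumptions \cite{Butcher}. Here, however, the base methods need not satisfy any simplifying assumption.

\begin{proof}
Necessity follows from the trees with one color. For sufficiency, call an edge \emph{mixed} if its ends have different colors. We prove $\dd(u)=1/\gamma(u)$ for $\rho(u)\le p$ by induction on the number of mixed edges. If there is none, this is an order condition of a base method.

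Otherwise, deleting the mixed edges splits $u$ into at least two pieces of one color each. The pieces and the mixed edges form a tree, so at least two pieces meet only one mixed edge. One of these has $r\le n$ vertices. Note that $r+n\le p$.

\emph{Case 1: this piece does not contain the root.} It is then a subtree $v$ of some color $m$, attached to a vertex of color $q\ne m$. By (L2) and the order conditions of base method $m$,
\[
(V\pt{m}\pi)^T\Phi(v)=\int_0^1\pi\varphi_v\qquad\text{for }\deg\pi\le n .
\]
Since $\deg\varphi_v=r-1<n$, equations \eqref{eq:coupling} and \eqref{eq:reproduce} give
\begin{equation}\label{eq:case1}
\A\pt{q,m}\Phi(v)=U\pt{q}\Bigl(\int_0^1K_\delta(t,\tau)\varphi_v(\tau)\,d\tau\Bigr)=U\pt{q}\Bigl(\int_0^t\varphi_v\Bigr).
\end{equation}
Apply (L1) to the tree $u$ with $v$ removed, and to the polynomial $\int_0^t\varphi_v$ of degree $r$. It expresses $\dd(u)$ as a combination of weights $\dd(u')$, and $1/\gamma(u)$ as the same combination of the numbers $1/\gamma(u')$. Each $u'$ has at most $\rho(u)$ vertices and one mixed edge fewer than $u$. The induction hypothesis gives the claim.

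\emph{Case 2: the piece contains the root.} Call the piece $w$ and its color $q$. Its only mixed edge joins a vertex $x$ of $w$ to a subtree $v$ whose root has color $m$. Inserting a vector factor $\mathbf{y}$ at $x$ turns $\dd(w)$ into a linear form $\ell^T\mathbf{y}$. Inserting a function $\pi$ at $x$ in \eqref{eq:exact} gives $\int_0^1\lambda\pi$, where $\lambda$ is a polynomial of degree $r-1$. This is seen by interchanging the integrations along the path from the root to $x$: each edge of $w$ contributes one degree. Thus
\[
\dd(u)=\ell^T\A\pt{q,m}\Phi(v),\qquad
\frac1{\gamma(u)}=\int_0^1\lambda(t)\int_0^t\varphi_v(\tau)\,d\tau\,dt=\int_0^1\Lambda\varphi_v,
\]
where $\Lambda(\tau)=\int_\tau^1\lambda$ has degree $r$. By (L1) and the order conditions of base method $q$ we have $\ell^TU\pt{q}\pi=\int_0^1\lambda\pi$ for $\deg\pi\le n$. Hence \eqref{eq:coupling} and \eqref{eq:reproduce} yield $\ell^T\A\pt{q,m}=(V\pt{m}\Lambda)^T$, so that
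\[
\dd(u)=(V\pt{m}\Lambda)^T\Phi(v).
\]
The trees that (L2) produces from this expression have at most $\rho(v)+r=\rho(u)$ vertices and one mixed edge fewer than $u$. By induction, $\dd(u)=\int_0^1\Lambda\varphi_v=1/\gamma(u)$.

Theorem~\ref{thm:SG} now gives order $p$. Internal consistency is \eqref{eq:case1} for a single vertex $v$.
\end{proof}

\begin{example}[Orders two to five]
Any methods of order $p=2$ or $3$ are coupled to order $p$ by \eqref{eq:nodal} with $K_0(t,\tau)=\frac12+t-\tau$. For $p=4$ or $5$ one takes
\[
K_0(t,\tau)=\tfrac12+3(t-\tau)(1-t-\tau+2t\tau).
\]
\end{example}

\begin{remark}
If the base methods have different orders $p\pt{m}$, use $n=\lfloor\min(p\pt{q},p\pt{m})/2\rfloor$ for the pair $q,m$. Then $\dd(u)=1/\gamma(u)$ whenever $\rho(u)\le p\pt{m}$ for all colors $m$ that occur in $u$. Indeed, the proof introduces no new colors, and at each edge it needs only $r\le n$ and $r+n\le\min(p\pt{q},p\pt{m})$. A low order method therefore does not degrade the coupling among the others.
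\end{remark}

The rank of $\A\pt{q,m}$ is the number of linear combinations of stage derivatives that component $m$ has to pass to component $q$.

\begin{theorem}[Optimal rank and stiff accuracy]\label{thm:rank}
In every GARK scheme of order $p$, each coupling matrix has rank at least $\lfloor p/2\rfloor$. The Legendre couplings with $\delta\pt{q,m}=-1$ attain this bound. If base method $N$ is stiffly accurate, the Legendre couplings with $\delta\pt{N,m}=1$ for all $m\ne N$ give a stiffly accurate scheme.
\end{theorem}

\begin{proof}
For $0\le k,l<n$, Theorem~\ref{thm:SG} gives
\[
\bigl(\bb\pt{q}(\cc\pt{q})^k\bigr)^T\A\pt{q,m}(\cc\pt{m})^l=\frac1{(l+1)(k+l+2)} .
\]
The right hand side is a scaled $n\times n$ Cauchy matrix and is nonsingular. This proves the lower bound. The sum in \eqref{eq:kernel} telescopes at $t=0$ and $t=1$, which gives $K_{-1}(0,\tau)=0$ and $K_1(1,\tau)=1$. For $\delta=-1$ the terms with $k=0$ in \eqref{eq:coupling} therefore vanish, and the rank is at most $n$.

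For a stiffly accurate base method, the last entry of $U\pi$ is $\pi(1)$ when $\deg\pi\le n$. This holds for both liftings, since $c_s=1$ and $k!\,\bb^T\A^{k-1}\one=1$ for $1\le k\le n$. For $\delta=1$ the last row of $\A\pt{N,m}$ is thus $(V\pt{m}1)^T=\bb\ptT{m}$.
\end{proof}

\section{Explicit and implicit-explicit GARK schemes}\label{sec:imex}

A Legendre coupling in general makes the stages of different components depend on each other. We now ask when this can be avoided.

\begin{definition}[Sequential couplings]
A coupling is \emph{sequential} if the stages of all components can be ordered so that the full coefficient matrix $[\A\pt{q,m}]_{q,m}$ is lower triangular.
\end{definition}

This is the structure considered in \cite{GP}. With explicit base methods it gives an explicit scheme. If one base method is diagonally implicit, it gives an IMEX scheme.

\subsection{Sequential couplings up to order four}

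\begin{theorem}[Existence of sequential couplings]\label{thm:four}
Let $N$ base methods of order $p\le4$ be given. Assume that $\A\pt{1,1}$ is lower triangular and that $\A\pt{m,m}$ is strictly lower triangular for $m\ge2$. Then there is a sequential coupling of order $p$.
\end{theorem}

\begin{proof}
Let $\ee_i$ be the unit vectors. For $p\le2$ take $\A\pt{q,m}=\cc\pt{q}\ee_1^T$. Compute the first stages of the explicit methods, then the first stage of method $1$, and then the others.

Let $p\ge3$. Put $\alpha_m=c_1\pt{m}$, which is zero for $m\ge2$. Let $j_m$ be the first index with $c_{j_m}\pt{m}\ne\alpha_m$, and let $k_m$ be the last index with $b_{k_m}\pt{m}\ne0$. A quadrature rule of order three needs two nodes, so $2\le j_m\le k_m$. For an explicit method $\A\cc$ vanishes up to index $j_m$, and $\bb^T\A\cc=1/6$ gives $j_m<k_m$. Order the stages in seven groups:
\begin{center}
\begin{tabular}{ll}
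methods $m\ge2$ & method $1$\\ \hline
(1) stage $1$ & (2) stage $1$\\
(3) stages $2,\dots,j_m$ & (4) stages $2,\dots,k_1-1$\\
(5) stages $j_m+1,\dots,k_m-1$ & (6) stages $k_1,\dots,s\pt{1}$\\
(7) stages $k_m,\dots,s\pt{m}$ &
\end{tabular}
\end{center}
We look for a coupling of the form
\begin{equation}\label{eq:ansatz}
\A\pt{q,m}=\cc\pt{q}\ee_1^T+\mathbf{x}\pt{q,m}\mathbf{w}_m^T+\frac{\ee_{k_q}\mathbf{z}_m^T}{b_{k_q}\pt{q}},\qquad
\mathbf{w}_m=\frac{\ee_{j_m}-\ee_1}{c_{j_m}\pt{m}-\alpha_m},
\end{equation}
where $\mathbf{z}_m$ is orthogonal to $\one$ and $\cc\pt{m}$. Such a coupling is internally consistent, and
\begin{equation}\label{eq:Ac}
\A\pt{q,m}\cc\pt{m}=\alpha_m\cc\pt{q}+\mathbf{x}\pt{q,m}.
\end{equation}
The first term of \eqref{eq:ansatz} respects the ordering.

For $p=3$ only the condition $\bb\ptT{q}\A\pt{q,m}\cc\pt{m}=1/6$ remains. It holds with $\mathbf{z}_m=0$ and $\mathbf{x}\pt{q,m}=(\frac16-\frac{\alpha_m}2)\ee_{k_q}/b_{k_q}\pt{q}$, and this choice respects the ordering.

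Let $p=4$. Consider one base method, omit its index, and let
\[
\ell=\beta_0\bb+\beta_1\bb\cc+\beta_2\A^T\bb,\qquad \lambda(t)=\beta_0+\beta_1t+\beta_2(1-t),\qquad \mu_i=\int_0^1t^i\lambda .
\]
The order conditions give $\ell^T\cc^i=\mu_i$ for $i\le2$, and $\ell^T\A\cc=\mu_2/2$. We claim that $\lambda=0$ in each of the following cases.
\begin{itemize}
\item[(a)] $\ell$ is supported on the indices less than $j$. There $\cc$ equals $\alpha$ and $\A\cc$ equals $\alpha^2$. Hence $\mu_2=\alpha^2\mu_0=\mu_2/2$ and $\mu_1=\alpha\mu_0$.
\item[(b)] The method is explicit and $\ell$ is supported on the indices up to $j$. There $\A\cc=0$ and $\cc^2=c_j\cc$. Hence $\mu_2=0$ and $c_j\mu_1=\mu_2$, with $c_j\ne0$.
\end{itemize}
In both cases $\mu_1=\mu_2=0$, so $\int_0^1t\lambda^2=0$, which proves the claim. It follows that $j_1<k_1$, since otherwise $\ell=\bb(\cc-c_{k_1}\one)$ would contradict (a).

We now choose $\mathbf{x}\pt{q,m}$ so that, for all such pairs $\ell,\lambda$ of method $q$,
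\begin{equation}\label{eq:x}
\ell^T\mathbf{x}\pt{q,m}=\int_0^1\lambda(t)\Bigl(\frac{t^2}2-\alpha_mt\Bigr)dt .
\end{equation}
We require it to be supported on the indices greater than $1$ if $q=1$, and greater than $j_q$ if $q\ge2$. This linear system is consistent, because by (a) and (b) its right hand side vanishes whenever $\ell$ vanishes on the allowed indices. Finally put
\[
\mathbf{z}_m=\A\ptT{m,m}\bb\pt{m}-\tfrac12\ee_1-\bigl(\tfrac16-\tfrac{\alpha_m}2\bigr)\mathbf{w}_m ,
\]
which is orthogonal to $\one$ and $\cc\pt{m}$.

The second term of \eqref{eq:ansatz} respects the ordering, since stage $j_m$ lies in group (3) for $m\ge2$ and in group (4) for $m=1$. So does the third, since $\mathbf{z}_m$ is supported below $k_m$ for $m\ge2$, and $\mathbf{z}_1$ is used only in group (7). By \eqref{eq:ansatz}--\eqref{eq:x},
\begin{gather*}
\bb\ptT{q}\A\pt{q,m}=\bb\ptT{m}\A\pt{m,m},\\
\bigl(\bb\pt{q}\cc\pt{q}\bigr)^T\A\pt{q,m}\cc\pt{m}=\tfrac18,\qquad
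\bb\ptT{q}\A\pt{q,q}\A\pt{q,m}\cc\pt{m}=\tfrac1{24}.
\end{gather*}
These relations also hold for $q=m$. They imply, for all $q,m,l$,
\[
\bb\ptT{q}\A\pt{q,m}\cc\pt{m}=\tfrac16,\quad
\bb\ptT{q}\A\pt{q,m}(\cc\pt{m})^2=\tfrac1{12},\quad
\bb\ptT{q}\A\pt{q,m}\A\pt{m,l}\cc\pt{l}=\tfrac1{24}.
\]
This covers all coupling conditions up to order four of an internally consistent scheme.
\end{proof}

\begin{example}[The classical method and the 3/8 rule]
Let method $1$ be the classical fourth order method and let method $2$ be Kutta's 3/8 rule. The proof, with $\mathbf{x}\pt{q,m}=\A\pt{q,q}\cc\pt{q}$, gives the explicit fourth order coupling
\[
\A\pt{1,2}=\begin{bmatrix}0&0&0&0\\ 1/2&0&0&0\\ -1/4&3/4&0&0\\ 1/4&0&3/4&0\end{bmatrix},\qquad
\A\pt{2,1}=\begin{bmatrix}0&0&0&0\\ 1/3&0&0&0\\ 0&2/3&0&0\\ 1/3&-2/3&4/3&0\end{bmatrix}.
\]
\end{example}

\begin{remark}
A sequence of micro-steps of a Runge-Kutta method is again a Runge-Kutta method. Theorem~\ref{thm:four} therefore gives explicit and IMEX multirate schemes of order four for all fourth order base methods and all step ratios. Two implicit base methods cannot be allowed in the theorem: for two implicit midpoint rules, order two forces $a_{1,1}\pt{1,2}=a_{1,1}\pt{2,1}=1/2$.
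\end{remark}

\subsection{The barrier beyond order four}

\begin{theorem}[Nonexistence of sequential couplings]\label{thm:barrier}
For every $p\ge5$ there are two explicit Runge-Kutta methods of order $p$ that have no sequential coupling of order $p$.
\end{theorem}

\begin{proof}
\emph{Nodes.} Let $\omega$ be a polynomial of degree $p-3$ with distinct real zeros, one of which is $0$ and none of which lies in $(0,1)$. Put $\Omega(t)=\int_0^t\omega$, and define $\theta$ and $\kappa$ by
\begin{equation}\label{eq:nodes}
\int_0^1(t-\theta)\,\Omega(t)\,dt=0,\qquad \int_0^1(t-\theta)(t-\kappa)\,\omega(t)\,dt=0 .
\end{equation}
For $\omega=t(t-1)$ we find $(\theta,\kappa)=(\frac7{10},\frac14)$, and for $\omega=t(t+1)$ we find $(\theta,\kappa)=(\frac{23}{30},-\frac1{20})$. Multiply these two polynomials by $\prod_{j=1}^{p-5}(1+j\varepsilon t)$ with a small $\varepsilon>0$. By continuity we obtain admissible $\omega_1,\omega_2$ with $\theta_1\ne\theta_2$, such that in each case $\theta$, $\kappa$, and the zeros of $\omega$ are $p-1$ distinct nodes.

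By \eqref{eq:nodes}, the interpolatory quadrature rule on these nodes is exact up to degree $p-1$. Its weight $b_\theta$ at $\theta$ is not zero. Otherwise $\int_0^1(t-\kappa)\omega=0$, and \eqref{eq:nodes} would give $\int_0^1(t-\kappa)^2\omega=0$, which is impossible.

\emph{The method.} Given nodes $z_j$ with Lagrange basis $l_j$, a \emph{sweep} maps stage values $Y_j$ to the new stages $y_0+h\sum_j(\int_0^{z_i}l_j)f(Y_j)$. These have abscissae $z_i$, and each sweep reduces the distance to the collocation solution by a factor $O(h)$. For $y'=f(y)$ we build an explicit method in four parts.
\begin{enumerate}
\item With the zeros $z_j$ of $\omega$ as nodes, start from the stages $y_0+z_jhf(y_0)$ and perform $p$ sweeps. Denote the results of the last two sweeps by $Y_j^-$ and $Y_j$.
\item Compute the stage
\[
Y_\kappa=y_0+h\sum_j\Bigl(\int_0^\kappa l_j\Bigr)f(Y_j^-)+h\sum_j\bigl(f(Y_j)-f(Y_j^-)\bigr),
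\]
which has abscissa $\kappa$.
\item With the nodes $1,\dots,p$, start from the stages $y_0+jhf(Y_\kappa)$ and perform $p$ sweeps, ending with values $Z_j$. Using the Lagrange basis of these nodes, form
\[
W=y_0+h\sum_j\Bigl(\int_0^1(1-t)\,l_j(t)\,dt\Bigr)f(Z_j)=\int_0^1y(th)\,dt+O(h^p).
\]
\item Give the quadrature weights to the stages $Y_j$, $Y_\kappa$, and one last stage $Y_\theta$, and give weight zero to all other stages. Define $Y_\theta$ by $\sum_ib_iY_i=W$, where the sum runs over these $p-1$ stages. Since the coefficients in $W$ add up to $1/2$, this stage has abscissa $\theta$.
\end{enumerate}

\emph{Order.} Let $e_i=Y_i-y(c_ih)$ for these $p-1$ stages. The interpolation remainder shows that collocation at the zeros of $\omega$ has the error $h^{p-2}\Omega(t)v+O(h^{p-1})$ at time $th$, where $v$ is a multiple of $y^{(p-2)}(0)$. Hence
\[
e_i=h^{p-2}\Omega(c_i)v+O(h^{p-1})\qquad\text{for }c_i\ne\theta .
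\]
Moreover $\sum_ib_ie_i=O(h^p)$, and so $e_\theta=O(h^{p-2})$. Put $J(t)=f'(y(t))$. The quadrature error is $O(h^{p+1})$ and the terms quadratic in $e_i$ contribute $O(h^{2p-3})$, so
\begin{align*}
y_1-y(h)&=h\sum_ib_iJ(c_ih)e_i+O(h^{p+1})\\
&=hJ(\theta h)\sum_ib_ie_i+h^pJ'(0)v\sum_ib_i(c_i-\theta)\Omega(c_i)+O(h^{p+1}).
\end{align*}
The last sum equals $\int_0^1(t-\theta)\Omega=0$. Thus the method has order $p$.

\emph{Obstruction.} Take the two methods built from $\omega_1$ and $\omega_2$, and suppose that they have a sequential coupling of order $p$. For $q\ne m$, Theorem~\ref{thm:SG} gives
\[
\bigl(\bb\pt{q}(\cc\pt{q}-\theta_q\one)\bigr)^T\A\pt{q,m}\,\omega_m(\cc\pt{m})
=\int_0^1(t-\theta_q)\,\Omega_m=(\theta_m-\theta_q)\int_0^1\Omega_m\ne0 .
\]
The vector on the left of $\A\pt{q,m}$ is supported on $Y_\kappa\pt{q}$ and on the stages $Y_j\pt{q}$, all of which enter $Y_\kappa\pt{q}$ with coefficient one. The vector on the right is supported on parts 2--4 of method $m$. Each stage of parts 3 and 4 depends, directly or indirectly, on $Y_\kappa\pt{m}$. This is clear for the starting values of part 3, and the coefficients of each later stage on the preceding sweep have a nonzero sum.

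Consequently $Y_\kappa\pt{m}$ strictly precedes $Y_\kappa\pt{q}$ in every ordering that makes the full matrix lower triangular. This holds for both $(q,m)=(1,2)$ and $(2,1)$, a contradiction.
\end{proof}

\subsection{Explicit partners of arbitrary order}

In the design of IMEX schemes the implicit method is often fixed first. If the explicit method is left free, there is no barrier. Write the problem as $y'=f(y)+g(y)$, with $g$ treated implicitly.

\begin{theorem}[Existence of explicit partners]\label{thm:partner}
Every diagonally implicit method $(\A,\bb)$ with $s$ stages and order $p$ is the implicit base method of a sequential IMEX-GARK scheme of order $p$ with $ps+1$ explicit stages. The scheme is stiffly accurate if $(\A,\bb)$ is.
\end{theorem}

\begin{proof}
Choose $\sigma_0,\dots,\sigma_{p-1}$ with $\sum_l\sigma_l\pi(l)=\pi'(0)$ for $\deg\pi<p$, and define
\begin{align*}
Y_i&=y_0+hc_if(y_0)+h\sum_{j\le i}a_{i,j}\,g(Y_j)+h\sum_{j<i}a_{i,j}(c_i-c_j)D_j,\\
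D_i&=\sum_{l=0}^{p-1}\sigma_l\,f\bigl(Y_i+lh\,(f(Y_i)+g(Y_i))\bigr),\\
y_1&=y_0+hf(y_0)+h\sum_jb_j\,g(Y_j)+h\sum_jb_j(1-c_j)D_j .
\end{align*}
The coefficients of $D_j$ have a form familiar from Nystr\"om methods \cite[\S\S II.14, II.16]{HNW}. The explicit stages are $y_0$ and the arguments of $f$ in $D_1,\dots,D_s$. Computing in the order $Y_1,D_1,Y_2,D_2,\dots$ shows that this is a sequential GARK scheme. If $(\A,\bb)$ is stiffly accurate, then $y_1=Y_s$.

Let $G=f'\cdot(f+g)$. Since $D_j=hG(Y_j)+O(h^p)$, replacing $D_j$ by $hG(Y_j)$ changes $y_1$ by $O(h^{p+1})$. We make this replacement. Integration by parts shows that $\eta(t)=y(th)$ satisfies
\begin{equation}\label{eq:parts}
\eta(t)=y_0+htf(y_0)+h\int_0^tg(\eta(\tau))\,d\tau+h^2\int_0^t(t-\tau)\,G(\eta(\tau))\,d\tau .
\end{equation}
The stage equations arise from \eqref{eq:parts} by replacing the time variable with $\cc$ and integration with $\A$. The last term is explicit because $a_{i,i}(c_i-c_i)=0$.

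Expand both equations in powers of $h$. Their coefficients are formed by the same operations, and these act on the vectors $\Phi(u)$ of the method $(\A,\bb)$ and on the polynomials $\varphi_u$ in the same way. A product merges roots, integration adds a new root, and multiplication by time adds a leaf. By induction on $k$, the coefficients of $h^k$ in $Y_i$ and $\eta(t)$ are therefore $\sum_u\Phi_i(u)v_u$ and $\sum_u\varphi_u(t)v_u$, where $\rho(u)=k+1$ and the vectors $v_u\in\R^d$ are the same in both sums. The same holds after applying $g$ or $G$.

The formula for $y_1$ arises from \eqref{eq:parts} at $t=1$ by replacing $\int_0^1$ with $\bb^T$. Its coefficient of $h^k$ involves only weights of trees with at most $k$ vertices. For $k\le p$ these are exact, so $y_1=\eta(1)+O(h^{p+1})$.
\end{proof}

\section{Stability}\label{sec:stab}

We return to the Legendre couplings and show that they can inherit the stability of the base methods at every order.

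\subsection{Linear stability analysis}

We call a base method \emph{A-stable} if $\mathbf{I}-z\A$ is invertible and its stability function satisfies $|R(z)|\le1$ whenever $\re z<0$.

\begin{theorem}[A-stability of the coupled scheme]\label{thm:A}
Couple A-stable methods of order $p\ge2$ by \eqref{eq:coupling}, with Krylov liftings and $\delta=0$. Let $f\pt{m}(y)=J\pt{m}y$ on $\mathbb{C}^d$, where $\re\langle J\pt{m}y,y\rangle<0$ for $y\ne0$. Then for every $h>0$ the stage equations have a unique solution, and $\|y_1\|\le\|y_0\|$. The matrices $J\pt{m}$ need not commute.
\end{theorem}

\begin{proof}
For each base method, let $\mathbf{U}$ and $\mathbf{V}$ have the columns $\mathbf{U}_k=\sqrt{2k+1}\,UL_k$ and $\mathbf{V}_k=\sqrt{2k+1}\,VL_k$, $k=0,\dots,n$. Then $\A\pt{q,m}=\mathbf{U}\pt{q}X\mathbf{V}\ptT{m}$, where the nonzero entries of $X$ are
\[
X_{0,0}=\tfrac12,\qquad X_{k,k-1}=-X_{k-1,k}=\xi_k=\frac1{2\sqrt{4k^2-1}}\quad(1\le k\le n).
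\]
We have $\mathbf{U}_0=\one$ and $\mathbf{V}_0=\bb$. By the order conditions, $\mathbf{V}^T\mathbf{U}$ agrees with the identity except possibly in the entry $(n,n)$. The Krylov lifting satisfies $\A U\pi=U\int_0^t\pi$ and $\A^TV\pi=V\int_t^1\pi$. By \eqref{eq:reproduce}, the matrix $\widehat\A=\A-\mathbf{U}X\mathbf{V}^T$ therefore satisfies $\widehat\A\mathbf{U}_k=0$ and $\mathbf{V}_k^T\widehat\A=0$ for $k<n$. Hence
\begin{equation}\label{eq:G}
\mathbf{G}(z):=z\,\mathbf{V}^T(\mathbf{I}-z\widehat\A)^{-1}\mathbf{U}=\operatorname{diag}\bigl(z,\dots,z,\psi(z)\bigr)
\end{equation}
for a rational function $\psi$ with $\psi(0)=0$.

Let $Z\pt{m}=hJ\pt{m}$ act on each stage, and let the coefficient matrices act on the stage index. The scheme becomes
\begin{equation}\label{eq:ports}
\begin{gathered}
Y\pt{m}=\widehat\A\pt{m}Z\pt{m}Y\pt{m}+\mathbf{U}\pt{m}w,\qquad F=\sum_m\mathbf{V}\ptT{m}Z\pt{m}Y\pt{m},\\
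w=\ee_0\,y_0+XF,\qquad y_1=y_0+F_0 .
\end{gathered}
\end{equation}
Since $X+X^T=\ee_0\ee_0^T$,
\begin{equation}\label{eq:energy}
\|y_1\|^2-\|y_0\|^2=2\re\sum_{k=0}^n\langle F_k,w_k\rangle .
\end{equation}

Let $\mathcal N$ be the class of rational functions that are holomorphic with nonpositive real part for $\re z<0$. We show that $\psi\in\mathcal N$, following Hairer's continued fraction argument \cite{Hairer82}. Equations \eqref{eq:ports} also describe a single base method applied to a scalar problem. Eliminating $F_n,\dots,F_1$ in turn gives
\[
\psi_n=\psi,\qquad \frac1{\psi_k}=\frac1z+\xi_{k+1}^2\psi_{k+1}\quad(0\le k<n),\qquad \psi_0=2\,\frac{R-1}{R+1}.
\]
All $\psi_k$ vanish at $0$, and $\psi_0\in\mathcal N$ by A-stability. If $\psi_k\in\mathcal N$ and $k<n$, then $\psi_k$ is not constant, so $1/\psi_k\in\mathcal N$. Subtracting $1/z$ removes the atom at the origin from the Nevanlinna representation of $1/\psi_k$, and leaves a function in $\mathcal N$. Thus $\psi_{k+1}\in\mathcal N$, and finally $\psi\in\mathcal N$.

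The identity $\det(\mathbf{I}-z\A)=\det(\mathbf{I}-z\widehat\A)\det(\mathbf{I}-X\mathbf{G}(z))$ now shows that $\mathbf{I}-z\widehat\A$ is invertible for $\re z<0$. The eigenvalues of $Z\pt{m}$ lie in this half plane. Therefore $w$ determines $Y\pt{m}$, and \eqref{eq:G} gives
\[
F_k=\sum_mZ\pt{m}w_k\quad(k<n),\qquad F_n=\sum_m\psi\pt{m}\bigl(Z\pt{m}\bigr)w_n .
\]
By von Neumann's theorem \cite[\S IV.11]{HW}, a rational function bounded by one on the left half plane maps dissipative matrices to contractions. Applied to $(1+\psi)/(1-\psi)$, it shows that each $\psi\pt{m}(Z\pt{m})$ is dissipative. All terms on the right of \eqref{eq:energy} are thus nonpositive.

If $y_0=0$, then \eqref{eq:energy} forces $w_k=0$ for $k<n$. It follows that $w_n=\xi_nF_{n-1}=0$ and that all stages vanish. The linear stage equations are therefore uniquely solvable.
\end{proof}

\subsection{Nonlinear stability analysis}

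Let $\mathbf{B}\pt{q}=\operatorname{diag}(\bb\pt{q})$, and let $\mathbf{P}$ be the symmetric matrix with blocks
\[
\mathbf{P}\pt{q,m}=\mathbf{B}\pt{q}\A\pt{q,m}+\A\ptT{m,q}\mathbf{B}\pt{m}-\bb\pt{q}\bb\ptT{m}.
\]
As in \cite{SG}, a scheme is \emph{algebraically stable} if its weights are nonnegative and $\mathbf{P}$ is positive semidefinite. It is \emph{stability-decoupled} if $\mathbf{P}\pt{q,m}=0$ for $q\ne m$. Sandu and G\"unther prove that an algebraically stable scheme is contractive for all step sizes when every $f\pt{m}$ is dissipative in the same inner product.

\begin{theorem}[Stability-decoupled schemes of every order]\label{thm:B}
For any base methods of order $p$, the nodal coupling \eqref{eq:nodal} with $\delta\pt{m,q}=-\delta\pt{q,m}$ has order $p$ and is stability-decoupled. In particular, given methods are the base methods of an algebraically stable GARK scheme of order $p$ if and only if each of them is algebraically stable and has order $p$. The scheme can be made stiffly accurate if base method $N$ is stiffly accurate.
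\end{theorem}

\begin{proof}
For $q\ne m$ and $\delta=\delta\pt{q,m}$, equation \eqref{eq:skew} gives
\[
\mathbf{P}_{i,j}\pt{q,m}=b_i\pt{q}b_j\pt{m}\Bigl(K_\delta\bigl(c_i\pt{q},c_j\pt{m}\bigr)+K_{-\delta}\bigl(c_j\pt{m},c_i\pt{q}\bigr)-1\Bigr)=0 .
\]
The diagonal blocks of $\mathbf{P}$ are the algebraic stability matrices of the base methods, whatever the coupling. The assertions now follow from Theorems~\ref{thm:main} and~\ref{thm:rank}.
\end{proof}

\begin{remark}
The conclusions of \cite{SG} ask for stiffly accurate, stability-decoupled schemes for several stiff processes. Radau IIA base methods, each with its own number of micro-steps, give such schemes for every $N$ and every order, though with an implicit coupling. If all $\mathbf{P}\pt{m,m}$ vanish, then $\mathbf{P}=0$, which is the condition for symplecticity in \cite{GSSZ}.
\end{remark}

For algebraically stable schemes we can describe all solutions of the coupling conditions, because these conditions become linear. The next result carries arguments of Butcher \cite{Butcher} and Hairer \cite{Hairer80} over to GARK schemes.

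\begin{theorem}[Order conditions for algebraically stable schemes]\label{thm:linear}
Let $\nu=\lfloor(p-1)/2\rfloor$. An algebraically stable GARK scheme with positive weights has order $p$ if and only if, for all $q,m$,
\begin{subequations}\label{eq:lin}
\begin{align}
\bb\ptT{q}(\cc\pt{q})^{k-1}&=1/k,&&1\le k\le p,\label{eq:linB}\\
\A\pt{q,m}(\cc\pt{m})^{k-1}&=(\cc\pt{q})^k/k,&&1\le k\le\nu,\label{eq:linC}\\
\bigl(\bb\pt{q}(\cc\pt{q})^\nu\bigr)^T\A\pt{q,m}(\cc\pt{m})^\nu&=2/p^2&&\text{if $p$ is even.}\label{eq:linM}
\end{align}
\end{subequations}
\end{theorem}

\begin{proof}
Equations \eqref{eq:linB} and \eqref{eq:linM} are order conditions. Let $\mathbf{r}$ be the difference of the two sides of \eqref{eq:linC}. Then $\bb\ptT{q}\mathbf{r}^2$ is a combination of weights of trees with $2k+1\le p$ vertices, and its continuous counterpart is zero. Order $p$ and positive weights therefore force $\mathbf{r}=0$.

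Conversely, assume \eqref{eq:lin}. For $k\le\nu$ let $\mathbf{x}$ have block $m$ equal to $(\cc\pt{m})^{k-1}$ and all other blocks zero. By \eqref{eq:linB} and \eqref{eq:linC}, $\mathbf{x}^T\mathbf{P}\mathbf{x}=0$. Hence $\mathbf{P}\mathbf{x}=0$, that is,
\begin{equation}\label{eq:linD}
\A\ptT{m,q}\bigl(\bb\pt{m}(\cc\pt{m})^{k-1}\bigr)=\bb\pt{q}\bigl(\one-(\cc\pt{q})^k\bigr)/k .
\end{equation}
Consider N-trees in which each vertex has a size $k\ge1$ and carries an extra factor $\cc^{k-1}$ in \eqref{eq:weights}, and $t^{k-1}$ in \eqref{eq:exact}. We show, by induction on the number of vertices, that both recursions give the same number when the total size is at most $p$. For one vertex this is \eqref{eq:linB}.

A larger tree has at least two vertices that meet only one edge. If one of them has size at most $\nu$, remove it by \eqref{eq:linD} if it is the root, and by \eqref{eq:linC} otherwise. The same identities hold for the continuous recursion, and the total size does not increase. If both have size greater than $\nu$, then $p=2\nu+2$ and the tree consists of two vertices of size $\nu+1$. This case is \eqref{eq:linM}. Taking all sizes equal to one gives order $p$.
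\end{proof}

\section{Conclusions and future work}\label{sec:concl}

The GARK coupling conditions place no restriction on the choice of base methods. They have a closed-form solution at every order, and suitable versions of it have optimal rank or preserve linear or nonlinear stability. A restriction appears only when the stages must be computed one after another. Prescribed explicit methods, together with at most one diagonally implicit method, can always be coupled in this way exactly up to order four. A prescribed diagonally implicit method has an explicit partner at every order.

These results concern existence, and we have not examined error constants or efficiency. Three questions remain open here. The first is to characterize the tuples of order $p\ge5$ that admit a sequential coupling. The second is to reduce the number $ps+1$ of explicit stages in Theorem~\ref{thm:partner}. The third is to exploit the low rank of the Legendre couplings when solving the stage equations.

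\begin{thebibliography}{99}
\small

\bibitem{AMS} A.~L. Ara\'ujo, A.~Murua, and J.~M. Sanz-Serna, \emph{Symplectic methods based on decompositions}, SIAM J. Numer. Anal., 34 (1997), pp.~1926--1947.

\bibitem{BIT} L.~Brugnano, F.~Iavernaro, and D.~Trigiante, \emph{Hamiltonian boundary value methods (energy preserving discrete line integral methods)}, J. Numer. Anal. Ind. Appl. Math., 5 (2010), pp.~17--37.

\bibitem{Butcher} J.~C. Butcher, \emph{Implicit Runge-Kutta processes}, Math. Comp., 18 (1964), pp.~50--64.

\bibitem{CS} E.~M. Constantinescu and A.~Sandu, \emph{Extrapolated implicit-explicit time stepping}, SIAM J. Sci. Comput., 31 (2010), pp.~4452--4477.

\bibitem{GP} S.~Gonz\'alez-Pinto, D.~Hern\'andez-Abreu, M.~S. P\'erez-Rodr\'iguez, A.~Sarshar, S.~Roberts, and A.~Sandu, \emph{A unified formulation of splitting-based implicit time integration schemes}, J. Comput. Phys., 448 (2022); arXiv:2103.00757.

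\bibitem{GS} M.~G\"unther and A.~Sandu, \emph{Multirate generalized additive Runge Kutta methods}, Numer. Math., 133 (2016), pp.~497--524.

\bibitem{GSSZ} M.~G\"unther, A.~Sandu, K.~Sch\"afers, and A.~Zanna, \emph{Symplectic GARK methods for partitioned Hamiltonian systems}, arXiv:2103.04110.

\bibitem{Hairer80} E.~Hairer, \emph{Highest possible order of algebraically stable diagonally implicit Runge-Kutta methods}, BIT, 20 (1980), pp.~254--256.

\bibitem{Hairer82} E.~Hairer, \emph{Constructive characterization of A-stable approximations to $\exp(z)$ and its connection with algebraically stable Runge-Kutta methods}, Numer. Math., 39 (1982), pp.~247--258.

\bibitem{HNW} E.~Hairer, S.~P. N{\o}rsett, and G.~Wanner, \emph{Solving Ordinary Differential Equations I}, 2nd ed., Springer, 1993.

\bibitem{HW} E.~Hairer and G.~Wanner, \emph{Solving Ordinary Differential Equations II}, 2nd ed., Springer, 1996.

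\bibitem{Jay} L.~O. Jay, \emph{Structure preservation for constrained dynamics with super partitioned additive Runge-Kutta methods}, SIAM J. Sci. Comput., 20 (1998), pp.~416--446.

\bibitem{KC} C.~A. Kennedy and M.~H. Carpenter, \emph{Additive Runge-Kutta schemes for convection-diffusion-reaction equations}, Appl. Numer. Math., 44 (2003), pp.~139--181.

\bibitem{SG} A.~Sandu and M.~G\"unther, \emph{A class of generalized additive Runge-Kutta methods}, arXiv:1310.5573; published as \emph{A generalized-structure approach to additive Runge-Kutta methods}, SIAM J. Numer. Anal., 53 (2015), pp.~17--42.

\bibitem{SRS} A.~Sarshar, S.~Roberts, and A.~Sandu, \emph{Design of high-order decoupled multirate GARK schemes}, SIAM J. Sci. Comput., 41 (2019), pp.~A816--A847.

\bibitem{TS} W.~Tang and Y.~Sun, \emph{Construction of Runge-Kutta type methods for solving ordinary differential equations}, Appl. Math. Comput., 234 (2014), pp.~179--191.

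\bibitem{Zanna} A.~Zanna, \emph{Discrete variational methods and symplectic generalized additive Runge-Kutta methods}, arXiv preprint, 2020.

\end{thebibliography}
\end{document}
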